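\documentclass{ws-procs975x65}

\DeclareMathOperator{\Order}{\mathcal{O}}
\allowdisplaybreaks

\begin{document}

\title{\uppercase{Chaotic motion of test bodies with internal structure in the Kerr geometry}}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A test body with spin-induced and tidal quadrupole moments moves in an effective potential if its orbit around a Kerr black hole is equatorial and its spin is aligned. We prove that chaotic orbits exist arbitrarily close to this regular family. This holds for all sufficiently small nonzero spins, in Schwarzschild and in Kerr, unless the spin-induced quadrupole has the black hole value. In particular, it holds for the pole-dipole equations. It also holds for a nonspinning body with any weak, nonzero tidal response, provided that the black hole rotates. In these cases the flow has positive topological entropy and no further analytic constant of motion, whatever the conservative higher multipoles are. The proof rests on Melnikov integrals which we evaluate exactly.
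\end{abstract}

\keywords{Equations of motion; Extreme mass ratios; Integrability; Homoclinic chaos}

\bodymatter\bigskip

Gravitational wave models for extreme mass ratio inspirals rely on the regularity of the motion around a Kerr black hole. It is therefore important to know whether the internal structure of the small body preserves this regularity. In Dixon's multipolar scheme\cite{Dixon}, with signature $(-+++)$, the momentum $p_a$ and the spin $S^{ab}$ obey
\begin{eqnarray}
\frac{D p_a}{d\tau} &=& -\frac12 R_{abcd}\dot x^b S^{cd}-\frac16 J^{bcde}\nabla_a R_{bcde}+\dots, \label{eomp}\\
\frac{D S^{ab}}{d\tau} &=& 2p^{[a}\dot x^{b]}+\frac43 R^{[a}{}_{cde}J^{b]cde}+\dots, \label{eomS}
\end{eqnarray}
where $J^{abcd}$ is the quadrupole and the dots stand for higher moments. We impose $S^{ab}p_b=0$, and denote by $u^a$ and $s^a$ the unit vectors along the momentum and the spin. Steinhoff and Puetzfeld\cite{SP} studied these equations for a quadrupole induced by spin and tides. For equatorial orbits with aligned spin they reduced the motion to an effective potential. Our aim is to determine what happens when these restrictions are slightly relaxed.

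We use their quadrupole model and their multipole counting. The mass of the black hole and the conserved mass of the body are set to one, and the spin length is $S=\epsilon$. The model is then encoded in the dynamical mass $m=\sqrt{-p^ap_a}$,
\begin{equation}
m=1-\epsilon^2\left[\frac{\kappa}{2}E_{ab}s^as^b+\frac{\mu_2}{4}E_{ab}E^{ab}+\frac{2\sigma_2}{3}B_{ab}B^{ab}\right]+\epsilon^3m_3 . \label{mass}
\end{equation}
Here $E_{ab}$ and $B_{ab}$ are the electric and magnetic tidal fields relative to $u^a$. The constant $\kappa$ is the coefficient $c_{ES^2}$ of Ref.~\citen{SP}, normalized to one for a black hole, and a factor $\epsilon^2$ has been taken out of the tidal constants $\mu_2,\sigma_2$. The remainder $m_3(x,u,s,\epsilon)$ accounts for higher multipoles. It may be any real-analytic function invariant under the continuous isometries and the equatorial reflection of the background. For a nonspinning body we omit $s^a$, and $\epsilon$ only measures the strength of the tides.

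The exact dynamics is defined by the symplectic potential and the mass shell
\begin{equation}
\Theta=p_a\,dx^a+S\,e_{2a}De_1^a ,\qquad H:=\frac{\Sigma}{2}\left(p^ap_a+m^2\right)=0, \label{ham}
\end{equation}
where $(u,e_1,e_2,s)$ is an orthonormal frame. We use Boyer--Lindquist coordinates, with $z:=\cos\theta$, $\Sigma:=r^2+a^2z^2$ and $|a|<1$, so that $H$ generates evolution in Mino time. This formulation of (\ref{eomp}) and (\ref{eomS}), in which mass and spin length are exactly conserved, is known\cite{Kunzle,Steinhoff,RamondAll}. It agrees with the model of Ref.~\citen{SP} through $\Order(\epsilon^2)$. For $m=1$ it gives the pole-dipole equations without approximation.

For a spinning body, $d\Theta$ equals $dp_a\wedge dx^a$ plus $\epsilon$ times a form that restricts to the area form on the sphere of spin directions. The two Hamilton equations belonging to this sphere carry an overall factor $\epsilon$. Once it is removed, the linear system for the flow vector is invertible at $\epsilon=0$. Hence the flow is analytic in $\epsilon$, and at $\epsilon=0$ it describes a geodesic with parallel transported $s^a$. Furthermore, a term $\epsilon^2V$ in $H$ changes the orbital equations by $\Order(\epsilon^2)$, and the rate of change of the spin direction by
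\begin{equation}
\pm\epsilon\, s\times\frac{\partial V}{\partial s}+\Order(\epsilon^2). \label{torque}
\end{equation}
Overall signs like this one will play no role.

The Killing vectors provide the conserved energy $E$ and axial angular momentum $J$. We fix $J$ and eliminate $t$ and $\phi$. Up to a change of time, the reduced flow is Hamiltonian, with Hamiltonian $E$. Its variables are $X=(r,p_r)$ and a vector $Z\in\mathbb R^{2n}$, which consists of $z$, $p_\theta$, and the two components of $s^a$ along the equatorial plane. Thus $n=2$ with spin and $n=1$ without. For a spinning body in Schwarzschild we also point the total angular momentum along the axis. This fixes $z$ and $p_\theta$, and again leaves $n=1$. The equatorial reflection acts as $Z\to-Z$, so that
\begin{equation}
\begin{split}
X'&=f(X)+\Order(|Z|^2),\qquad Z'=A(X)Z+\Order(|Z|^3),\\
E&=E_0(X)+Q_X(Z)+\Order(|Z|^4),
\end{split}\label{split}
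\end{equation}
where $Q_X$ is a quadratic form. The invariant plane $Z=0$ contains the orbits of Ref.~\citen{SP}, and $E_0(r,0)$ is their effective potential.

Let $J$ lie strictly between the values for the innermost stable and the marginally bound circular geodesic, either prograde or retrograde. At $\epsilon=0$ the function $E_0$ then has a nondegenerate saddle $X_c$, the unstable circular orbit of radius $r_c$. Its level set contains a homoclinic loop $\Gamma$, which surrounds bound orbits\cite{Levin}. Being a level set, the loop persists for small $\epsilon$. We label it by the geodesic quantity
\begin{equation}
y:=K/r_c^2\in\left(\tfrac13,1\right),\qquad K:=(J-aE)^2 .
\end{equation}
We shall prove the following.

\emph{Result} --- Fix $a$, $\kappa$, $\mu_2$, $\sigma_2$ and $m_3$, and assume one of the two cases
\begin{itemize}
\item[(A)] $S=\epsilon$ and $\kappa\neq1$, with $a,\mu_2,\sigma_2$ arbitrary;
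\item[(B)] $S=0$, $a\neq0$ and $(\mu_2,\sigma_2)\neq(0,0)$.
\end{itemize}
Take any compact interval of $J$ in the above range. In case (B) it must avoid at most eight values of $y$, the zeros of (\ref{C}) below. Then there is an $\epsilon_0>0$ such that, for each $0<\epsilon<\epsilon_0$ and each $J$ in the interval (with at most countably many exceptions if $n=2$):
\begin{itemize}
\item[1.] Every neighborhood of $\Gamma\cup\{X_c\}$ contains a compact invariant set of fixed energy on which the flow has positive topological entropy. Its orbits perform shorter and longer radial cycles in any prescribed order.
\item[2.] Every real-analytic constant of motion $F$ of the reduced flow, defined on a connected neighborhood of $\Gamma\cup\{X_c\}$, satisfies $dF\wedge dE=0$.
\end{itemize}

We first reduce both statements to a property of the linear equation $Z'=A(\Gamma(\lambda))Z$. The time $\lambda$ is $\sqrt{r_c}$ times Mino time, with $\lambda=0$ at the apocenter. As we shall see, $A_0:=A(X_c)$ has simple imaginary eigenvalues $\pm i\omega_j$ at $\epsilon=0$, and the Hamiltonian structure keeps them imaginary for small $\epsilon$. Choose complex normal modes $Z_j=\sqrt{I_j}\,e^{i\varphi_j}$, which $e^{A_0\lambda}$ multiplies by $e^{i\omega_j\lambda}$. Then $Q:=Q_{X_c}=\sum_jq_jI_j$, with $q_j\neq0$. Since $\Gamma$ approaches $X_c$ exponentially, every solution of the linear equation tends to $e^{A_0\lambda}Z_\pm$ as $\lambda\to\pm\infty$. This defines a scattering matrix $\mathcal M$, which is differentiable in $\epsilon$, and the jumps $D_j$,
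\begin{equation}
Z_+=\mathcal MZ_-,\qquad D_j(Z):=I_j(\mathcal MZ)-I_j(Z).
\end{equation}
We claim that statements 1 and 2 hold if the $\omega_j$ are rationally independent and if, at some point $Z_*$ with all $I_j>0$,
\begin{equation}
D_j=0,\qquad \det\frac{\partial D_j}{\partial\varphi_l}\neq0,\qquad
\left.\frac{d}{d\lambda}Q(\mathcal Me^{A_0\lambda}Z_*)\right|_{\lambda=0}\neq0 . \label{crit}
\end{equation}
For $n=1$ this is a version of the saddle-center criterion of Lerman\cite{Lerman}, Mielke, Holmes and O'Reilly\cite{MHO}, and Grotta Ragazzo\cite{Ragazzo}. For larger $n$, homoclinic orbits were obtained from the scattering matrix in Refs.~\citen{KLDG,GLT}. We give a direct proof that covers both $n=1$ and $n=2$.

Shift $E$ so that it vanishes on $\Gamma$, and consider the level $E=\rho^2Q(Z_*)$ with small $\rho>0$. Let $\Pi$ be the section on which $X$ lies in a short segment crossing $\Gamma$ at the apocenter. At the given energy, a point of $\Pi$ is determined by $Z$. We label it by $\zeta=Z_+/\rho$, where $Z_+$ belongs to the linear solution starting at $Z$, and we put $b(\zeta):=Q(\zeta)-Q(Z_*)$. As $\rho\to0$, the return map to $\Pi$ is
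\begin{equation}
\zeta\mapsto\mathcal Me^{A_0\Lambda}\zeta+o(1),\qquad \Lambda=\frac1\gamma\ln\frac{C}{\rho^2b(\zeta)}, \label{return}
\end{equation}
in the $C^1$ norm on compact subsets of $\{b>0\}$, and the return time is $\Lambda+o(1)$. Here $\gamma$ is the exponent of the saddle and $C>0$ is a constant.

To derive (\ref{return}), take Morse coordinates $X=(\xi,\eta)$ at the saddle, with $E_0=\eta^2-\xi^2$, $f=(\gamma+\Order(|X|))(\eta,\xi)$, and $\Gamma$ on the side $\xi>0$. In a small region $|\eta|\le d$ write $Z=\rho Y$ and $\eta=\rho\sinh\sigma$. While $Y$ stays in a compact subset of $\{b>0\}$, the energy constraint gives $\xi=\rho\,(\sinh^2\sigma+b(Y))^{1/2}\,[1+\Order(\rho\cosh\sigma)]$. Thus $\eta$ increases, and (\ref{split}) becomes
\begin{equation}
\frac{d\lambda}{d\sigma}=N+\Order(\rho\cosh\sigma),\qquad
\frac{dY}{d\sigma}=NA_0Y+\Order(\rho\cosh\sigma),
\end{equation}
with $N:=\gamma^{-1}\cosh\sigma\,(\sinh^2\sigma+b(Y))^{-1/2}$. The error bounds also hold for two derivatives in $Y$, and they integrate to $\Order(d)$. Moreover, $N-\gamma^{-1}=\Order(e^{-2|\sigma|})$. In the frame rotating with $e^{A_0\sigma/\gamma}$, the $C^2$ norm of the right-hand side for $Y$ therefore has a bounded integral. By Gronwall's inequality, dropping the errors changes the passage map and the passage time by $\Order(d)$ in $C^1$, uniformly in $\rho$. Without the errors $b(Y)$ is constant, and $Y$ rotates with $A_0$ during the time $\int N d\sigma=\gamma^{-1}\ln(4d^2/\rho^2b)+o(1)$.

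Outside this region, for fixed $d$ and $\rho\to0$, the motion converges in $C^1$ to the linear motion along $\Gamma$. This part takes the time $\gamma^{-1}\ln(C/4d^2)+\Order(d)$. At $|\eta|=d$ the linear solutions differ from their asymptotic forms by a relative amount $\Order(d)$. Letting first $\rho$ and then $d$ tend to zero, we obtain (\ref{return}).

Now we can construct the chaotic orbits. For $n=2$, let $c(\zeta)$ be a linear combination of the $I_j(\zeta)-I_j(Z_*)$ that is independent of $b$. For $n=1$ put $c=0$. The values $(b,c)$ label the tori of constant $I_j$. By the first two conditions in (\ref{crit}) and the implicit function theorem, each torus $(0,c)$ with small $c$ carries a point $Z(c)$ near $Z_*$ which $\mathcal M$ maps to the torus $(0,0)$. Consider the segments
\begin{equation}
\lambda\mapsto\mathcal Me^{A_0\lambda}Z(c),\qquad |\lambda|\le\lambda_0,\quad |c|\le c_0 . \label{segments}
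\end{equation}
By the third condition we can choose $c_0$, $\lambda_0$ and $L$ such that each segment lies in $\{|c|<c_0/2\}$ and crosses $b=0$ as a graph over $b$, with $|d\zeta/db|<L/2$. Call a $C^1$ graph $\zeta(b)$, $0\le b\le b_0$, \emph{admissible} if $|c(\zeta(0))|\le c_0$ and $|d\zeta/db|\le L$. There is a $\delta>0$ such that, for all small $b_0$, any curve that is $\delta$-close in $C^1$ to one of the segments contains an admissible graph.

Parametrize an admissible graph by $\Lambda$. Because $db/d\Lambda=-\gamma b$, the curve $e^{A_0\Lambda}\zeta(b)$ differs from $e^{A_0\Lambda}\zeta(0)$ by $\Order(Lb_0)$ in $C^1$. The latter curve is an orbit of a minimal linear flow on a torus $(0,c)$. It therefore comes within any given distance of $Z(c)$ in every sufficiently long interval of $\Lambda$, and the required length is independent of the graph and of $\rho$. We now fix a small $b_0$, then two disjoint compact intervals $B_0,B_1\subset(0,b_0)$ of sufficient logarithmic length, and finally a small $\rho$. By (\ref{return}), the part of any admissible graph over $B_0$ is mapped to a curve with a piece $\delta$-close to a segment (\ref{segments}). This image contains an admissible graph, and the same is true for the part over $B_1$.

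Iteration gives nested compact arcs. Hence every sequence of the symbols $0,1$ is the itinerary of an orbit through the disjoint compact sets $\{b\in B_i,\ |c|\le2c_0\}$, and by compactness this extends to two-sided sequences. The return map on the orbits that never leave these sets has the full two-shift as a factor, so its entropy is at least $\ln2$. The return times are bounded and lie in two disjoint ranges, and the orbits approach $\Gamma\cup\{X_c\}$ as $\rho\to0$. This proves statement 1.

For statement 2 we follow Ziglin's idea\cite{Ziglin} of passing to the lowest-order term. Near the apocenter, $F(X,0)$ is an analytic function $\Phi(E_0)$, and this identity continues along $\Gamma$. Suppose that $F-\Phi(E)$ does not vanish identically. Its lowest-order term $P_X(Z)$ is homogeneous of positive degree in $Z$, and it is conserved by $X'=f$, $Z'=AZ$. An analytic function of $X$ that vanishes on $\Gamma$ is divisible by $E_0$, as the Morse coordinates show at the saddle. After dividing by a power of $E_0$, we may thus assume that $P_X$ is not identically zero on $\Gamma$. Its value on a linear solution is the limit of the quasi-periodic functions $P_{X_c}(e^{A_0\lambda}Z_\pm)$, which must then be constant. Hence $P_{X_c}$ is nonzero, depends only on the $I_j$, and is invariant under $\mathcal M$. But by (\ref{crit}), the values of $I_j(\mathcal MZ)$ on the torus through $Z_*$ fill an open set. So $P_{X_c}$ is constant, which contradicts its positive degree.

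It remains to verify (\ref{crit}), for which we need a formula of Melnikov type\cite{Melnikov}. Let $F$ now be analytic in $(X,Z,\epsilon)$ and even in $Z$, with
\begin{equation}
F'=\epsilon^l\left[G(X,Z)+\Order(|Z|^4)+\Order(\epsilon)\right],
\end{equation}
where $G$ is quadratic in $Z$. Subtract from $F$ the function of $E$ that agrees with it on $\Pi\cap\{Z=0\}$. The periodic orbits just inside $\Gamma$ cross this segment. The difference is therefore $\Order(\epsilon^{l+1})$ on an open part of the plane $Z=0$, and by analyticity near all of $\Gamma$ in that plane. Consequently its quadratic part $F_2$ obeys $F_2'=\epsilon^l[G+\Order(\epsilon)]$ along the linear solutions. As $\lambda\to\pm\infty$, $F_2$ oscillates about mean values $\sum_jc_jI_j(Z_\pm)$. Integration by parts gives
\begin{equation}
\sum_jc_jD_j=\epsilon^l\left[\langle G\rangle+o(1)\right],\qquad
\langle G\rangle:=\lim_{\delta\downarrow0}\int_{-\infty}^\infty e^{-\delta|\lambda|}G\,d\lambda , \label{jump}
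\end{equation}
where $\langle G\rangle$ is evaluated at $\epsilon=0$. The passage to $\epsilon=0$ is legitimate. The asymptotic oscillations of $F_2'$ have frequencies $2\omega_j$ and $\omega_1\pm\omega_2$, which stay away from zero, and the rest decays exponentially, uniformly in $\epsilon$.

We thus need the motion at $\epsilon=0$. In Mino time, the squared derivative of $1/r$ along an equatorial geodesic is $E^2-1+2/r-\Upsilon^2/r^2+2K/r^3$, and small oscillations of $z$ have the frequency $\Upsilon$, where $\Upsilon^2=J^2+a^2(1-E^2)$. A double root at $r_c$ requires $\Upsilon^2=r_c(1+3y)$ and $1-E^2=(1-y)/r_c$. For $v:=r_c/r$ this gives
\begin{equation}
v'^2=(1-v)^2(2yv-1+y),\qquad z=\mathrm{Re}\,(\alpha e^{i\Omega\lambda}),\qquad \Omega:=\sqrt{1+3y}, \label{radial}
\end{equation}
with a complex constant $\alpha$. The loop is
\begin{equation}
v=1-\frac{2w}{y},\quad w:=T'=g^2-T^2,\quad T:=g\tanh g\lambda,\quad g:=\tfrac12\sqrt{3y-1}.
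\end{equation}
The Kerr parameter enters only through $y$. This allows us to treat all values of $a$ at once.

Let $\ell^a$ and $h^a$ be the contractions of $u^a$ with the Killing--Yano tensor and with its dual. With $\varrho:=r+iaz$ and suitable signs, the Kerr curvature gives\cite{Marck,CDV}
\begin{equation}
E_{ab}+iB_{ab}=\frac{g_{ab}+u_au_b}{\varrho^3}-\frac{3(h+i\ell)_a(h+i\ell)_b}{\varrho^5},\qquad (h+i\ell)^2=\varrho^2 . \label{tidal}
\end{equation}
The vector $\ell^a$ is parallel along geodesics, and $\ell^2$ is Carter's constant, which equals $K$ on $\Gamma$. We choose the sign of the Killing--Yano tensor such that $s=\ell/|\ell|$ for $Z=0$.

The part $s_\perp$ of $s$ orthogonal to $\ell$ is also parallel. Along an equatorial geodesic, $h^2=r^2+K$, and $h^a$ turns relative to a parallel frame\cite{Marck} at the Mino rate $|E(J-aE)+a|/(1+K/r^2)$. The square of the numerator is $\Upsilon^2+(E^2-1)K=r_c(1+y)^2$. To first order in $Z$ we thus have $\chi:=h\cdot s_\perp/r=\mathrm{Re}\,(\beta W)$, where $\beta$ is constant, $|\beta|=|s_\perp|$, and $W$ satisfies $|W|^2=1+yv^2$ and $\mathrm{Im}\,(\bar WW')=1+y$. Substitution confirms the solution
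\begin{equation}
W=\frac{2e^{i\lambda}}{3\sqrt y}\left(2g^2-1-3w-3iT\right).
\end{equation}
The polar mode and the spin mode therefore have the frequencies $\Omega$ and $1$. Up to constant phases, $\alpha$ and $\beta$ are their incoming amplitudes, and at $\epsilon=0$ the matrix $\mathcal M$ rotates each mode separately. Since $\Omega$ varies with $J$, the ratio $\omega_1/\omega_2$ is a nonconstant analytic function of $J$ for small $\epsilon$. It is rational for only countably many $J$, and these are the exceptions in the result.

All our integrals reduce to $M_j:=\langle w^je^{i\omega\lambda}\rangle$ with $\omega\neq0$. One has $M_0=0$ and $M_1=\pi\omega/\sinh(\pi\omega/2g)$. Integration by parts, with $w'=-2wT$, yields for $j\ge1$
\begin{equation}
M_{j+1}=\frac{\omega^2+4j^2g^2}{2j(2j+1)}M_j,\quad
\langle Tw^je^{i\omega\lambda}\rangle=\frac{i\omega}{2j}M_j,\quad
\langle Te^{i\omega\lambda}\rangle=\frac{i}{\omega}M_1 . \label{moments}
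\end{equation}

In case (A) we apply (\ref{jump}) to $F=\ell\cdot s$, which is proportional to R\"udiger's linear invariant\cite{Rudiger} divided by $S$. We use the following theorem of Comp\`ere, Druart and Vines\cite{CDV}: in Kerr, with $S^{ab}p_b=0$ and a purely spin-induced quadrupole with $\kappa=1$, the time derivative of that invariant is $\Order(S^3)$. For such a body $F'=\Order(\epsilon^2)$. By (\ref{torque}), the tidal terms and $m_3$ also contribute only $\Order(\epsilon^2)$. What remains is
\begin{equation}
F'=\pm\frac{\epsilon(\kappa-1)|\ell|}{2\sqrt{r_c}}\,\frac{\partial}{\partial\vartheta}\left(\Sigma E_{ab}s^as^b\right)+\Order(\epsilon^2),
\end{equation}
where $\vartheta$ is the angle of $s$ around $\ell$. Since $h\cdot\ell=raz$, we have $(h+i\ell)\cdot s=r(\chi+az/\sqrt K)+i\sqrt K$ to first order in $Z$. According to (\ref{tidal}), the terms of $\Sigma E_{ab}s^as^b$ that depend on $\vartheta$ are, to second order,
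\begin{equation}
-\frac3r\left[\chi^2+\frac{2a}{\sqrt K}\,(1+5yv^2)\,z\chi\right].
\end{equation}
The coefficient of $|\beta|^2$ in $F_2$ is $-\sqrt K/2$, and $\partial_\vartheta$ acts as $\beta\to\pm i\beta$. Labeling the modes by their amplitudes, we find from (\ref{jump})
\begin{equation}
\begin{split}
D_\beta+\Order(1)D_\alpha=\pm\frac{3\epsilon(\kappa-1)}{r_c^{3/2}}\Big[&\mathcal A\,\mathrm{Im}\,\beta^2\\
&+\frac{a}{\sqrt K}\,\mathrm{Im}\left(\mathcal B_+\alpha\beta+\mathcal B_-\bar\alpha\beta\right)\Big]+o(\epsilon),
\end{split}\label{spinjump}
\end{equation}
with the real constants $\mathcal A:=\langle vW^2\rangle$ and $\mathcal B_\pm:=\langle(v+5yv^3)We^{\pm i\Omega\lambda}\rangle$.

For $\mathcal A$ we use (\ref{moments}) with $\omega=2$, where $M_2=(1+y)M_1/2$ and $M_3=3yM_2/5$. Then
\begin{eqnarray*}
y\langle W^2\rangle&=&4M_2-2(1+y)M_1=0,\\
y\langle wW^2\rangle&=&(1+y)(y-2)M_1+4(1-y)M_2+4M_3=\tfrac15y(1+y)M_1,
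\end{eqnarray*}
and hence
\begin{equation}
\mathcal A=-\frac{4\pi(1+y)}{5y\sinh(\pi/g)}<0 . \label{A}
\end{equation}
For $\mathcal B_+$ we take $\omega=1+\Omega$, where $M_2=(2\Omega^2+2\Omega-1)M_1/6$ and $M_3=(\Omega-1)(5\Omega+7)M_2/20$. The values of $\frac32\sqrt y\,\langle w^jWe^{i\Omega\lambda}\rangle$ for $j=0,1,2,3$ are
\[
-\frac{3\Omega M_1}{1+\Omega},\quad -\frac{\Omega(\Omega-1)M_1}{2},\quad
-\frac{(\Omega-1)(5\Omega-4)M_2}{20},\quad -\frac{(3\Omega^2-5\Omega+4)M_3}{14}.
\]
With $v+5yv^3=1+5y-2(1+15y)w/y+60w^2/y-40w^3/y^2$ they sum to
\begin{equation}
\mathcal B_+=\frac{4\pi\Omega\left(5\Omega^4+6\Omega^3+11\Omega^2+12\Omega+20\right)}{63\,y^{3/2}\sinh[\pi(1+\Omega)/2g]}>0 . \label{B}
\end{equation}
We shall not need $\mathcal B_-$.

In Schwarzschild only the spin mode is present. By (\ref{spinjump}) and (\ref{A}), $D_\beta/\epsilon$ converges on the circle $\beta=e^{i\varphi_\beta}$ to a nonzero multiple of $\sin2\varphi_\beta$. Convergence of quadratic forms includes their derivatives, so $D_\beta$ has a simple zero for small $\epsilon$. For $n=1$ this is all that (\ref{crit}) requires.

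For $a\neq0$ we also need $D_\alpha$, which follows from the symplectic structure. At $X_c$ the symplectic form is a sum of the area forms of the two modes. By (\ref{ham}), their weights $\nu_\alpha$ and $\nu_\beta$ are exactly of order $1$ and $\epsilon$, and so are the $q_j\propto\omega_j\nu_j$. Since $\mathcal M$ preserves this form, its real $2\times2$ blocks satisfy
\begin{equation}
\nu_\alpha\mathcal M_{\alpha\alpha}^{\sf T}\,{\sf J}\,\mathcal M_{\alpha\beta}+\nu_\beta\mathcal M_{\beta\alpha}^{\sf T}\,{\sf J}\,\mathcal M_{\beta\beta}=0,
\end{equation}
where ${\sf J}$ is the rotation by $\pi/2$. The quotient $\mathcal M_{\beta\alpha}/\epsilon$ converges as $\epsilon\to0$. Hence $\mathcal M_{\alpha\beta}/\epsilon^2$ converges as well, and the two limits are both zero or both nonzero. It follows that
\begin{equation}
D_\alpha=\Order(\epsilon)|\alpha|^2+\epsilon^2\mathcal L(\alpha,\beta)+o(\epsilon^2)|\alpha||\beta|+\Order(\epsilon^4)|\beta|^2
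\end{equation}
with a real bilinear form $\mathcal L$. At order $\epsilon$, the terms in (\ref{spinjump}) that contain $\beta$ therefore belong to $D_\beta$ alone. The mixed term is nonzero by (\ref{B}). So $\mathcal M_{\beta\alpha}/\epsilon$ has a nonzero limit, and $\mathcal L\neq0$.

We now choose the torus $\alpha=\epsilon^{3/2}e^{i\varphi_\alpha}$, $\beta=e^{i\varphi_\beta}$. On it, with nonzero constants $C'$ and $C''$,
\[
\frac{D_\beta}{\epsilon}\to C'\sin2\varphi_\beta,\quad
\frac{D_\alpha}{\epsilon^{7/2}}\to\mathcal L(e^{i\varphi_\alpha},e^{i\varphi_\beta}),\quad
\frac{Q\circ\mathcal M-Q}{\epsilon^2}\to C''\sin2\varphi_\beta .
\]
For $\varphi_\beta=0$ or for $\varphi_\beta=\pi/2$, the second limit is a nonzero sinusoid in $\varphi_\alpha$. At its zeros the Jacobian of the first two limits is triangular and invertible, and the third limit has a nonzero derivative along the flow. These properties persist for small $\epsilon$, which establishes (\ref{crit}) in case (A).

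In case (B) we apply (\ref{jump}) to Carter's function $F=p_\theta^2+(J/\sin\theta-aE\sin\theta)^2+a^2z^2$, which commutes with $H|_{\epsilon=0}$. Here $H=H|_{\epsilon=0}+\epsilon^2V+\Order(\epsilon^3)$, with $V=-\Sigma(\mu_2E_{ab}E^{ab}/4+2\sigma_2B_{ab}B^{ab}/3)$. From (\ref{tidal}),
\begin{equation}
\begin{split}
E_{ab}E^{ab}-B_{ab}B^{ab}&=6\,\mathrm{Re}\,\varrho^{-6},\\
E_{ab}E^{ab}+B_{ab}B^{ab}&=9\Sigma^{-5}(2\ell^2+r^2-a^2z^2)^2-3\Sigma^{-3}.
\end{split}
\end{equation}
Thus $V$ depends only on $r$, $z$ and $\ell^2$, as observed by Ramond\cite{RamondTidal}. The functions $\ell^2$ and $F$ differ by a multiple of $H|_{\epsilon=0}$, so their bracket is $\Order(\epsilon^2)$ on the mass shell. This leaves $F'=-2\epsilon^2z'\,\partial_zV+\Order(\epsilon^3)$.

With $k:=\ell^2/r^2$, the coefficients of $a^2z^2/r^6$ in $\Sigma E_{ab}E^{ab}$ and $\Sigma B_{ab}B^{ab}$ are $-84-90k-72k^2$ and $36-90k-72k^2$. On $\Gamma$ we have $k=yv^2$ and $F_2=p_\theta^2+\Upsilon^2z^2=\Upsilon^2|\alpha|^2$. By (\ref{jump}), $D_\alpha/\epsilon^2$ converges to a nonzero constant times $a^2\,\mathcal C\,\mathrm{Im}\,\alpha^2$, where
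\begin{equation}
\mathcal C=2(7\mu_2-8\sigma_2)\,C_6+(3\mu_2+8\sigma_2)\left(5yC_8+4y^2C_{10}\right) \label{C}
\end{equation}
and $C_j:=\langle v^je^{2i\Omega\lambda}\rangle$. Hence (\ref{crit}) holds for small $\epsilon$ wherever $\mathcal C\neq0$.

We have $C_0=0$ and $C_1=-2M_1/y\neq0$, with $\omega=2\Omega$. Computing $(v^j)''$ from (\ref{radial}) and integrating by parts gives
\[
j(2j+1)\,yC_{j+1}=(j^2-4)(1+3y)C_j-j(2j-1)C_{j-1}+j(j-1)(1-y)C_{j-2}.
\]
The ratios $C_j/C_1$ are therefore polynomials in $1/y$. The first ones are
\begin{equation}
\frac{C_2}{C_1}=-\frac1y-3,\qquad \frac{C_3}{C_1}=-\frac{3}{5y},\qquad \frac{C_4}{C_1}=\frac{4}{7y^2}+\frac2y-\frac27 .
\end{equation}
For $j\ge4$ only the first term of the recursion contributes to the highest power, so $C_j/C_1$ has degree exactly $j-2$. If $3\mu_2+8\sigma_2\neq0$, then $\mathcal C/C_1$ has a pole of order six at $y=0$. Otherwise $7\mu_2-8\sigma_2\neq0$, and it has a pole of order four. In both cases $y^6\mathcal C/C_1$ is a nonzero polynomial in $y$ of degree at most eight. This settles case (B). In both cases the limits $\epsilon\to0$ are uniform on compact intervals of $J$, so the proof is complete.

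Finally, we compare with earlier results. Extensions of the Carter constant were excluded for $\kappa\neq1$ in Refs.~\citen{CDV,RID}, and for generic tidal couplings and generic $a$ in Ref.~\citen{RamondTidal}. These analyses are perturbative and work within an ansatz for the constant. The ansatz-free test of Ref.~\citen{RamondAll} is evaluated numerically. Chaos itself was found numerically for pole-dipole bodies\cite{Suzuki,Zelenka,Yuan} and for tidally deformed ones\cite{RamondTidal}. Melnikov's method has been applied to a quadrupole with prescribed oscillations\cite{Mosna}, and to the spin treated as the perturbation\cite{Kao}. Since the motion is integrable at linear order in the spin\cite{RID}, the effect has to be sought at quadratic order, as was done here.

Our result proves chaos for the autonomous equations at fixed $\epsilon$. It needs no ansatz, and it covers every nonzero tidal coupling and every subextremal $a\neq0$. It also yields perturbative no-go statements. By (\ref{jump}) with $G=0$, no analytic correction to the functions $F$ used above, polynomial in the momenta or not, can remove the leading term of $F'$. Furthermore, the size of the effect is explicit. In Schwarzschild $y=1/(r_c-3)$, and one passage along the separatrix changes a small spin tilt $|\beta|$ by the fraction
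\begin{equation}
\frac{\Delta|\beta|}{|\beta|}=\pm\frac{6\pi}{5}(\kappa-1)S\,\frac{(r_c-2)\,r_c^{-3/2}\sin2\varphi_\beta}{\sinh\left(2\pi\sqrt{(r_c-3)/(6-r_c)}\right)}+o(S),\qquad 4<r_c<6 .
\end{equation}

The hypotheses reflect known exceptions. A nonspinning body in Schwarzschild is integrable by spherical symmetry, and a body with $\kappa=1$ and no tidal response is integrable through quadrupolar order\cite{CDV,RID}. We make no claim for spinning bodies with $\kappa$ exactly equal to one, with or without tides. Nor have we estimated $\epsilon_0$ or the volume of the chaotic region, and radiation reaction lies outside the test body model.

\end{document}
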